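\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tubes}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the Guth--Zahl Kakeya estimate in $\RR^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guth and Zahl proved a maximal function estimate at dimension $3+1/40$ for tubes in $\RR^4$ that satisfy the polynomial Wolff axioms. We give a short proof of their theorem, with the slightly better exponent $3+1/28$.

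The main simplification concerns plany tubes, which we handle by using one hairbrush lemma twice. The tubes are never thickened or rescaled, and the proof needs no two-ends reduction and no induction on scales. The trilinear estimate is proved by a direct induction on the number of tubes, in place of a grains decomposition.
\end{abstract}

\section{Introduction}
A compact set in $\RR^n$ is called a Kakeya set if every direction is represented by some unit segment lying in it. Such sets are conjectured to have Hausdorff dimension $n$. This is a theorem of Davies \cite{Dav} for $n=2$, and of Wang and Zahl \cite{WZ} for $n=3$. The maximal form of the conjecture is stronger, and asks for $L^p$ bounds on the overlap of thin tubes.

In $\RR^4$, Wolff's hairbrush argument \cite{W} gives the maximal estimate at dimension $3$. It uses only the fact that the tubes do not cluster near planes, and under this hypothesis it is sharp, because of the lines in a quadric hypersurface \cite{Tao}. Guth and Zahl \cite{GZ} went beyond dimension $3$ by also forbidding clustering near algebraic varieties. We begin with their definitions.

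\begin{defn}
By a \emph{$\delta$--tube} we mean the $\delta$--neighborhood of a unit segment, called its \emph{core}. All tubes lie in $B(0,2)\subset\RR^4$.
\end{defn}

\begin{defn}
A \emph{basic semi-algebraic set of complexity at most $E$} is a set cut out by polynomial equations and strict polynomial inequalities whose degrees add up to at most $E$. A family $\tubes$ of $\delta$--tubes satisfies the \emph{polynomial Wolff axioms}, with constants $\{K_E\}$, if
\begin{equation}\label{PWA}
|\{T\in\tubes\colon |T\cap S|\geq\lambda|T|\}|\leq K_E|S|\delta^{-3}\lambda^{-4}
\end{equation}
for each $E$, each such set $S$, and each $\lambda\in[\delta,1]$.
\end{defn}

\subsection{The maximal estimate}

\begin{theorem}\label{main}
For each $\eps>0$ there are numbers $E$ and $C_\eps$ with the following property. If $\tubes$ is a family of $\delta$--tubes in $\RR^4$ that satisfies the polynomial Wolff axioms, and $1<d\leq 3+\frac1{28}$, then
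\begin{equation}\label{mainBd}
\Big\Vert\sum_{T\in\tubes}\chi_T\Big\Vert_{d/(d-1)}\leq C_\eps K_E^{1/d}\,\delta^{1-4/d-\eps}\,(\delta^3|\tubes|)^{1-1/d}.
\end{equation}
\end{theorem}

The axioms force $\delta^3|\tubes|=O(K_E)$, so the case $d=3+1/40$ contains the main theorem of Guth and Zahl \cite[Theorem 1.1]{GZ}. H\"older's inequality gives the shaded version \cite[Proposition 2.1]{GZ}, with the same dependence on $K_E$.

\begin{cor}
Let $\tubes$ and $d$ be as above, and let $Y(T)\subset T$ satisfy $|Y(T)|\geq\lambda|T|$ for each $T\in\tubes$. For each $\eps>0$ there are $E$ and $c_\eps>0$, depending only on $\eps$, so that
$$
\Big|\bigcup_{T\in\tubes}Y(T)\Big|\geq c_\eps\lambda^dK_E^{-1}\delta^{4-d+\eps}(\delta^3|\tubes|).
$$
\end{cor}

The exponent $3+1/28$ was claimed in an earlier version of \cite{GZ}, and was lowered to $3+1/40$ when an error was corrected in 2019. We recover it by a different argument.

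Katz and Rogers \cite{KR} showed that direction-separated tubes satisfy \eqref{PWA} up to a factor $\delta^{-\eps}$, so Theorem \ref{main} applies to them. For such tubes, maximal estimates are known at the larger dimensions $3.049$, $3.054$ and $3.060$, by work of Katz and Zahl \cite{KZ}, Borges et al.\ \cite{B+}, and Moreira \cite{Mor}. These papers quote the trilinear estimate of \cite{GZ}, and like \cite{GZ} they use the two-ends reduction and an analysis at two scales. More is known about Hausdorff dimension: see \cite{RC}, and the preprint \cite{OAI}, which announces dimension four. Those statements do not include a maximal estimate. The aim of the present paper is a simple proof, and it uses none of these results.

\subsection{Plany and trilinear tubes}
Here is an informal outline. Suppose that there are $\delta^{-3}$ tubes and that a typical point of their union lies in $\gamma/\delta$ of them. The union then has volume $\delta/\gamma$, and we want to show that $\gamma$ is small. As in \cite{GZ}, we ask whether the tubes through a typical point lie within angle $\theta$ of a 2-plane. If they do not, a trilinear estimate gives $\gamma\lessapprox\delta^{1/4}/\theta$.

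Suppose that they do. The hairbrush of a tube has volume at least $\gamma\delta$, so it fills a fraction $\gamma^2$ of the union. Now exchange the roles of the tube and the point: for a typical point $y$, \emph{a fraction $\gamma^2$ of all the tubes meet some tube through $y$}. These tubes pass within $\theta$ of the plane at $y$. They can therefore be sorted into nearly disjoint slabs of thickness $\theta$, one for each hyperplane containing that plane. In each slab, the hairbrush argument bounds their multiplicity by $\theta^{1/2}/\delta$. But their average multiplicity is at least $\gamma^2\cdot\gamma/\delta$. Hence $\gamma\lessapprox\theta^{1/6}$, and the choice $\theta=\delta^{3/14}$ gives $\gamma\lessapprox\delta^{1/28}$.

The closest precedent is the planebrush of Katz and Zahl \cite{KZ}; see also the exposition \cite{LRZ}. The idea of taking the tubes that meet the plane of one bush, sorting them into hyperplanes, and applying Wolff's bound in each is theirs. Their argument requires planiness at the scale of the tubes' thickness. For this reason \cite{KZ}, like \cite{GZ}, passes to $\theta$--tubes and then combines a coarse estimate with a fine one. What is new here is that the planebrush is counted by the hairbrush argument, which needs no planiness. The plane is then used at a single point, and the passage to $\theta$--tubes disappears.

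The other ingredients are adapted from earlier work. Section \ref{prelim} is a version of the bilinear reduction of Tao, Vargas and Vega \cite{TVV}. The trilinear exponents in Section \ref{tri}, and the idea of combining multilinear Kakeya with \eqref{PWA} near a variety, are due to Guth and Zahl. We prove only the level set form of their trilinear estimate that we need, by an induction in the style of \cite{G16,HR}. Lemma \ref{hair} rests on the arguments of C\'ordoba \cite{Cor} and Wolff \cite{W}. The results used without proof are Theorems \ref{semialg}, \ref{MK} and \ref{partition}, all of which are also used in \cite{GZ}.

\section{Preliminaries}\label{prelim}
\subsection{Coordinates, cubes, and mass}
Fix $0<\eps<1$. We write $A\lesssim B$ or $A=O(B)$ if $A\leq CB$, where $C$ depends at most on $\eps$. We write $A\lessapprox B$ if $A\lesssim|\log\delta|^{C}B$. In Section \ref{tri} we will choose a degree $D=D(\eps)$. Lemma \ref{axioms} then determines $E=E(\eps)$, and we put $K=K_E$. We may assume that $\delta$ is small in terms of $\eps$, since otherwise \eqref{mainBd} follows from $|\tubes|\lesssim K$.

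After splitting $\tubes$ into $O(1)$ parts and rotating, we may assume that the core of each tube $T$ lies on a line $\{(\ell_T(t),t)\colon t\in\RR\}$, where
$$
\ell_T(t)=a_T+tb_T\in\RR^3,\qquad |a_T|\leq4,\quad |b_T|\leq1.
$$
We call $b_T$ the \emph{slope} of $T$. For an affine function $\ell(t)=a+tb$, set $\|\ell\|=|a|+|b|$.

A \emph{cube} is a cube of the grid of side $\delta$ that meets $B(0,2)$. We denote the center of a cube $Q$ by $(x_Q,t_Q)$, and call $t_Q$ its \emph{height}. If $T$ meets $Q$, then the core of $T$ passes within $2\delta$ of the center, and $|\ell_T(t_Q)-x_Q|\leq4\delta$. We will use three elementary facts.
\begin{itemize}
\item[(G1)] A tube meets $O(1+h/\delta)$ cubes with heights in a given interval of length $h$.
\item[(G2)] If $\ell$ is affine and $|\ell|\leq\rho$ at two points $t\neq t'$ of $[-3,3]$, then $\|\ell\|\lesssim\rho/|t-t'|$.
\item[(G3)] If $T$ and $U$ meet a common cube, then $\|\ell_T-\ell_U\|\lesssim\delta+|b_T-b_U|$. By (G1) and (G2), the number of their common cubes is $O\big(1/(\delta+\|\ell_T-\ell_U\|)\big)$.
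\end{itemize}

For $\bS\subset\tubes$, let $\bS(Q)$ be the set of tubes in $\bS$ that meet $Q$, and define
$$
\nu(\bS)=K^{-1}\delta^3|\bS|,\qquad f_{\bS}(Q)=\nu(\bS(Q)).
$$
We call $\nu(\bS)$ the \emph{mass} of $\bS$. Sets of pairs or triples of tubes are measured with the product measure.

\subsection{Two consequences of the axioms}
We need the following facts about the neighborhoods $N_\rho(Z)$ of a variety. The first is a consequence of the Tarski--Seidenberg theorem \cite[Chapter 2]{BCR}, and the second is Wongkew's theorem \cite{Won}.

\begin{theorem}\label{semialg}
Let $Z\subset\RR^4$ be the zero set of a nonzero polynomial of degree at most $D$, let $B$ be a ball of radius $r$, and let $0<\rho\leq r$. Then $B\cap N_\rho(Z)$ is a union of $O_D(1)$ basic semi-algebraic sets of complexity $O_D(1)$; in particular it meets each line in $O_D(1)$ intervals. Its volume is $O_D(\rho r^3)$.
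\end{theorem}

\begin{lemma}\label{axioms}
If $E$ is large enough in terms of $D$, then the following statements hold.
\begin{itemize}
\item[(a)] Let $e_1,e_2,e_3$ be an orthonormal basis of $\RR^3$, let $\ell$ be affine, and let $s_1,s_2,s_3\gtrsim\delta$. The tubes with $\|e_i\cdot(\ell_T-\ell)\|\leq s_i$ for $i=1,2,3$ have mass $O(s_1s_2s_3)$. In particular, $\nu(\tubes)\lesssim1$.
\item[(b)] Let $Z$ be as in Theorem \ref{semialg}, let $\delta\leq r\leq1$, and let $B$ be a ball of radius $10r$. The tubes whose cores contain a segment of length $r$ in $B\cap N_{5\delta}(Z)$ have mass $O(\delta/r)$.
\end{itemize}
\end{lemma}

\begin{proof}
The tubes in (a) are contained in the parallelepiped
$$
\{(x,t)\colon |t|<3,\ \ |e_i\cdot(x-\ell(t))|<3(s_i+\delta)\ \text{ for }i=1,2,3\},
$$
so we can apply \eqref{PWA} with $\lambda=1$.

Each tube in (b) satisfies $|T\cap S|\geq r|T|$, where $S=N_\delta(B)\cap N_{6\delta}(Z)$. This set has volume $O(\delta r^3)$ and is a union of $J=O(1)$ basic sets, one of which contains a fraction $r/J$ of $T$. If $r\geq J\delta$, then \eqref{PWA} bounds the mass by $O(\delta r^3\cdot r^{-4})$. If $r<J\delta$, the bound follows from $\nu(\tubes)\lesssim1$.
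\end{proof}

\subsection{The bilinear reduction}
Let $C_0$ be a large absolute constant.

\begin{defn}
Let $\phi\geq C_0\delta$. Two nonempty sets $\bA,\bB\subset\tubes$ form a \emph{$\phi$--pair} if
$$
\phi/2\leq\|\ell_T-\ell_U\|\leq3\phi\qquad\text{for all }T\in\bA,\ U\in\bB.
$$
A \emph{configuration} consists of a $\phi$--pair, a number $m>0$, a nonempty set $X$ of cubes, and for each $Q\in X$ two sets $\bA_Q\subset\bA(Q)$ and $\bB_Q\subset\bB(Q)$, each of mass at least $m$. We always write
$$
n=\nu(\bA\cup\bB),\qquad k=m|X|/n.
$$
\end{defn}

One should think of $k$ as the number of cubes of $X$ on a typical tube. The sets $\bA$ and $\bB$ are disjoint, and any two tubes of $\bA\cup\bB$ satisfy $\|\ell_T-\ell_U\|\leq6\phi$. Lemma \ref{axioms}(a) and (G1) give
\begin{equation}\label{trivial}
m\leq n\lesssim\phi^3,\qquad\phi\lesssim1,\qquad k\lesssim\delta^{-1}.
\end{equation}
If $T\in\bA$ and $U\in\bB$ meet a common cube, then since $C_0$ is large, (G3) gives
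\begin{equation}\label{angle}
|b_T-b_U|\gtrsim\phi.
\end{equation}

\begin{lemma}\label{bilinear}
Let $\bS\subset\tubes$ and $1\leq p\leq2$. Suppose that $km^{p-1}\leq M$ for every configuration with $\bA,\bB\subset\bS$. Then
$$
\sum_Qf_{\bS}(Q)^p\lessapprox(M+\delta^{3p-4})\,\nu(\bS).
$$
\end{lemma}

\begin{proof}
Write $f=f_{\bS}$, and let $C_1$ be a large constant. By (G1) we have $\sum f\lesssim\delta^{-1}\nu(\bS)$, so the cubes with $f(Q)\leq C_1\delta^3$ contribute $O(\delta^{3p-4}\nu(\bS))$.

For each $\phi=2^jC_0\delta\leq10$ with $j\geq0$, partition $\bS$ into classes according to the position of $(a_T,b_T)$ in a cubical grid in $\RR^6$ whose boxes have diameter $\phi/4$ in the norm $\|\cdot\|$. Call two classes \emph{partners} if they contain tubes $T$ and $U$, respectively, with $\phi\leq\|\ell_T-\ell_U\|<2\phi$. Partners form a $\phi$--pair, and each class has $O(1)$ partners.

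Suppose $f(Q)>C_1\delta^3$. By Lemma \ref{axioms}(a), the pairs in $\bS(Q)^2$ with $\|\ell_T-\ell_U\|<C_0\delta$ have mass $O(\delta^3f(Q))$, which is at most $f(Q)^2/2$. Hence for some $\phi$,
$$
f(Q)^2\lessapprox\sum_{\bA,\bB}f_{\bA}(Q)f_{\bB}(Q)\lesssim f(Q)\max_{\bA,\bB}\min\big(f_{\bA}(Q),f_{\bB}(Q)\big),
$$
where $\bA,\bB$ range over partners at scale $\phi$.

Thus for each dyadic $\mu$ with $\delta^3\lesssim\mu\lesssim1$ there is a number $m\gtrapprox\mu$ such that the remaining cubes with $\mu\leq f(Q)<2\mu$ are covered by the sets
$$
X=\{Q\colon f_{\bA}(Q)\geq m,\ f_{\bB}(Q)\geq m\},
$$
taken over all scales and all partners. By hypothesis, each of these satisfies $|X|m^p\leq M\nu(\bA\cup\bB)$. Summing over the partners gives $O(M\nu(\bS))$, and there are $O(|\log\delta|)$ choices for each of $\phi$ and $\mu$.
\end{proof}

\section{A trilinear estimate in $\RR^4$}\label{tri}
For $\bS\subset\tubes$, define
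$$
F_{\bS}(Q)=\int_{\bS(Q)^3}|v_1\wedge v_2\wedge v_3|\,d\nu(T_1)\,d\nu(T_2)\,d\nu(T_3),
$$
where $v_i$ is the unit direction of $T_i$.

\begin{defn}
Let $m,w>0$. A cube $Q$ is \emph{$(m,w)$--rich} for $\bS$ if $F_{\bS\setminus\bS'}(Q)\geq wm^3$ for every $\bS'\subset\bS(Q)$ of mass at most $m$.
\end{defn}

This property depends only on $\bS(Q)$, and it implies $f_{\bS}(Q)>m$.

\begin{prop}\label{triProp}
If every cube in $X$ is $(m,w)$--rich for $\bS\subset\tubes$, then
$$
|X|\,w^{4/9}m^{13/9}\lessapprox\delta^{-4\eps}\nu(\bS)^{4/3}.
$$
\end{prop}

\subsection{Main tools}
The first tool is the endpoint form \cite{G10} of the multilinear Kakeya inequality of Bennett, Carbery and Tao \cite{BCT}.

\begin{theorem}[{\cite[Theorem 6]{BG}, \cite[Theorem 1]{CV}}]\label{MK}
Let $\chi_1,\ldots,\chi_N$ be the indicator functions of the $\rho$--neighborhoods of $N$ lines in $\RR^4$, with unit directions $v_1,\ldots,v_N$. Then
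$$
\int_{\RR^4}\Big(\sum_{i_1,i_2,i_3}\chi_{i_1}\chi_{i_2}\chi_{i_3}\,|v_{i_1}\wedge v_{i_2}\wedge v_{i_3}|\Big)^{1/2}\lesssim\rho^4N^{3/2}.
$$
\end{theorem}

A cube that meets $T$ lies within $3\delta$ of its core. Taking $\rho=3\delta$, we obtain
\begin{equation}\label{MKcubes}
\sum_QF_{\bS}(Q)^{1/2}\lesssim\nu(\bS)^{3/2}\qquad\text{for all }\bS\subset\tubes.
\end{equation}

\begin{theorem}[{Polynomial partitioning, \cite[Theorem 4.1]{GK}}]\label{partition}
Given $N$ points in $\RR^4$ and $D\geq1$, there is a nonzero polynomial of degree at most $D$, with zero set $Z$, such that $\RR^4\setminus Z$ is a disjoint union of $O(D^4)$ open cells, each containing $O(D^{-4}N)$ of the points. The implicit constants are absolute.
\end{theorem}

\subsection{Proof of Proposition \ref{triProp}}
We first treat cubes that lie near a variety. The tubes that leave the variety quickly are controlled by \eqref{MKcubes}, and those that stay near it are controlled by the axioms. At each cube we choose a length at which both kinds of tube are present.

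\begin{lemma}\label{wall}
Let $Z$ be the zero set of a nonzero polynomial of degree at most $D$. Suppose that each cube in $X$ is $(m,w)$--rich for $\bS$ and has its center within $2\delta$ of $Z$. Then
$$
|X|\,w^{4/9}m^{13/9}\lesssim|\log\delta|\,\nu(\bS)^{4/3}.
$$
\end{lemma}

\begin{proof}
The core of a tube meets $N_{5\delta}(Z)$ in $O(1)$ maximal intervals. For $Q\in X$ and $T\in\bS(Q)$, choose a point of the core within $2\delta$ of the center of $Q$, and let $I(T,Q)$ be the interval containing it. Then $\delta\leq|I(T,Q)|\leq1$. Let $r(Q)$ be the largest $r\in\{\delta,2\delta,4\delta,\ldots\}$ for which
$$
\nu\{T\in\bS(Q)\colon|I(T,Q)|\geq r\}>m.
$$
It exists because $f_{\bS}(Q)>m$, and it is at most $1$.

Fix $r$, and tile $\RR^4$ by boxes $\Delta$ of side $r$. Let $X_\Delta$ be the set of $Q\in X$ with $r(Q)=r$ and center in $\Delta$. Let $\bS_\Delta$ be the set of tubes that satisfy $T\in\bS(Q)$ and $|I(T,Q)|<2r$ for some $Q\in X_\Delta$. An interval of length less than $2r$ comes within $2\delta$ of only $O(1)$ boxes, so
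\begin{equation}\label{sumBoxes}
\sum_\Delta\nu(\bS_\Delta)\lesssim\nu(\bS).
\end{equation}

If $Q\in X_\Delta$, then the tubes with $|I(T,Q)|\geq2r$ have mass at most $m$, so richness gives $F_{\bS_\Delta}(Q)\geq wm^3$. By \eqref{MKcubes},
\begin{equation}\label{short}
|X_\Delta|\,w^{1/2}m^{3/2}\lesssim\nu(\bS_\Delta)^{3/2}.
\end{equation}
On the other hand, the tubes with $|I(T,Q)|\geq r$ for some $Q\in X_\Delta$ have mass $O(\delta/r)$ by Lemma \ref{axioms}(b), and each meets $O(r/\delta)$ cubes of $X_\Delta$. Each cube of $X_\Delta$ is met by a set of these tubes of mass more than $m$. Therefore
\begin{equation}\label{long}
|X_\Delta|\,m\lesssim1.
\end{equation}
Raising \eqref{short} to the power $8/9$ and \eqref{long} to the power $1/9$, we get $|X_\Delta|w^{4/9}m^{13/9}\lesssim\nu(\bS_\Delta)^{4/3}$. Now sum over $\Delta$ using \eqref{sumBoxes}, and then over $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{triProp}]
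Since $|X|\lesssim\delta^{-4}$, it is enough to prove
\begin{equation}\label{induct}
|X|^{1-\eps}w^{4/9}m^{13/9}\leq M\nu(\bS)^{4/3},
\end{equation}
where $M$ is $|\log\delta|$ times twice the implicit constant in Lemma \ref{wall}. We induct on $|\bS|$. If $\bS$ is empty, then so is $X$.

Apply Theorem \ref{partition} to the centers of the cubes in $X$. If at least half of them lie within $2\delta$ of $Z$, then \eqref{induct} follows from Lemma \ref{wall}. Otherwise, for each cell $O$ let $X_O$ be the set of cubes in $X$ whose centers lie in $O$ at distance more than $2\delta$ from $Z$. Let $\bS_O$ be the set of tubes in $\bS$ that meet a cube of $X_O$. The cubes of $X_O$ are $(m,w)$--rich for $\bS_O$.

In the rest of this proof the implicit constants are absolute. The core of a tube in $\bS_O$ enters $O$, and a line enters at most $D+1$ cells. Thus $\sum_O\nu(\bS_O)\leq(D+1)\nu(\bS)$. Also $\sum_O|X_O|\geq|X|/2$, there are $O(D^4)$ cells, and $|X_O|\lesssim D^{-4}|X|$ for each of them. So there are $\gtrsim D^4$ cells with $|X_O|\gtrsim D^{-4}|X|$, and one of these has $\nu(\bS_O)\lesssim D^{-3}\nu(\bS)$. For large $D$ the induction hypothesis applies to $\bS_O$, and gives
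$$
|X|^{1-\eps}w^{4/9}m^{13/9}\lesssim D^{4-4\eps}M\nu(\bS_O)^{4/3}\lesssim D^{-4\eps}M\nu(\bS)^{4/3}.
$$
Choosing $D=D(\eps)$ large enough yields \eqref{induct}.
\end{proof}

\section{A bound for plany configurations}\label{plany}
The following estimate takes the place of \cite[Theorem 4.1]{GZ}. Its hypothesis says that the tubes of $\bB_Q$ lie within angle $O(\theta)$ of a 2-plane.

\begin{prop}\label{planyProp}
Consider a configuration, and let $1/k\leq\theta\leq1$. Suppose that for each $Q\in X$, the slopes of the tubes in $\bB_Q$ lie within $\theta$ of some line in $\RR^3$. Then
$$
mk^2\lessapprox\theta^{1/6}.
$$
\end{prop}

\subsection{Many hairbrushes through one cube}
The next lemma holds for every configuration, plany or not.

\begin{lemma}\label{hair}
Given a configuration, there are a cube $Q_0\in X$, a number $R\gtrapprox k$, and a set $\bA'\subset\bA$ with
\begin{equation}\label{hairBd}
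\nu(\bA')\gtrapprox\phi\,k^2R^2m^2,
\end{equation}
such that every $T\in\bA'$ has the following properties.
\begin{itemize}
\item[(i)] $T$ meets at least $k/4$ cubes of $X$.
\item[(ii)] $T$ and some tube of $\bB_{Q_0}$ meet a common cube whose height is within $2R\delta$ of $t_{Q_0}$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a tube of $\bA\cup\bB$ \emph{heavy} if it belongs to $\bA_Q\cup\bB_Q$ for at least $k/4$ cubes $Q\in X$, and \emph{light} otherwise. The mass of the light tubes in $\bA_Q\cup\bB_Q$, summed over $Q\in X$, is at most $nk/4=m|X|/4$. So for at least half of the cubes in $X$, the heavy tubes have mass at least $m/2$ in each of $\bA_Q$ and $\bB_Q$. By (G3), a pair $(T,U)\in\bA\times\bB$ has $O(1/\phi)$ common cubes. Hence the pairs of heavy tubes $(T,U)\in\bA\times\bB$ that have a common cube form a set of mass $\gtrsim\phi m^2|X|$.

For each such pair, let $t(T,U)$ be the height of one common cube. Sort the cubes $Q\in X$ with $U\in\bB_Q$ by the dyadic size of $1+|t_Q-t(T,U)|/\delta$. Pigeonholing first for each pair and then among the pairs, we find a power of two $R$ with $1\leq R\lesssim\delta^{-1}$, and a set $\mathcal P$ of pairs of mass $\gtrapprox\phi m^2|X|$, such that for each $(T,U)\in\mathcal P$ the set
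$$
Y(T,U)=\{Q\in X\colon U\in\bB_Q,\ \ R\leq1+|t_Q-t(T,U)|/\delta<2R\}
$$
contains $\gtrapprox k$ cubes. By (G1), $R\gtrapprox k$.

Fix $T$. Define its hairbrush and the associated multiplicity function by
$$
\bH_T=\{U\colon(T,U)\in\mathcal P\},\qquad g_T(Q)=\nu\{U\in\bH_T\colon Q\in Y(T,U)\}.
$$
We claim that
\begin{equation}\label{cordoba}
\sum_Qg_T(Q)\gtrapprox k\,\nu(\bH_T),\qquad\sum_Qg_T(Q)^2\lessapprox R^{-2}\nu(\bH_T).
\end{equation}
The first bound is immediate. For the second, it suffices to show that for each $U\in\bH_T$,
\begin{equation}\label{oneBristle}
\int_{\bH_T}|Y(T,U)\cap Y(T,U')|\,d\nu(U')\lessapprox R^{-2}.
\end{equation}

Let $\pi$ be the orthogonal projection of $\RR^3$ onto $(b_U-b_T)^\perp$. The function $\pi(\ell_U-\ell_T)$ is constant, and it is $O(\delta)$ because $T$ and $U$ have a common cube. Suppose $Q\in Y(T,U)\cap Y(T,U')$. Then $\pi(\ell_{U'}-\ell_U)$ is $O(\delta)$ at height $t_Q$, where $U'$ meets $U$. It is also $O(\delta)$ at height $t(T,U')$, where $U'$ meets $T$. These heights differ by at least $(R-1)\delta$, so (G2) gives
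$$
\|\pi(\ell_{U'}-\ell_U)\|\lesssim1/R.
$$
(For $R=1$ this is trivial.) By Lemma \ref{axioms}(a), the tubes $U'$ of this kind with $\psi\leq\delta+\|\ell_{U'}-\ell_U\|<2\psi$ have mass $O(\psi R^{-2})$. By (G3), each has $O(1/\psi)$ cubes in common with $U$. Summing over dyadic $\psi$ proves \eqref{oneBristle}.

By \eqref{cordoba} and Cauchy--Schwarz, $g_T$ is nonzero on $\gtrapprox k^2R^2\nu(\bH_T)$ cubes of $X$. Integrating in $T$, we obtain
$$
\sum_{Q\in X}\nu\{T\colon g_T(Q)>0\}\gtrapprox k^2R^2\cdot\phi m^2|X|.
$$
Choose $Q_0$ to maximize the summand, and let $\bA'=\{T\colon g_T(Q_0)>0\}$. Property (i) holds because these tubes are heavy, and (ii) follows from the definition of $Y(T,U)$.
\end{proof}

As a first application, we get Wolff's estimate with a gain for tubes in a slab.

\begin{cor}\label{slab}
Let $e\in\RR^3$ be a unit vector, let $\ell$ be affine, and let $s\gtrsim\delta$. If $\|e\cdot(\ell_T-\ell)\|\lesssim s$ for all $T\in\bS\subset\tubes$, then
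$$
\sum_Qf_{\bS}(Q)^{3/2}\lessapprox s^{1/4}\nu(\bS).
$$
\end{cor}

\begin{proof}
A configuration with $\bA,\bB\subset\bS$ has $n\lesssim\phi^2s$, by Lemma \ref{axioms}(a). Lemma \ref{hair} gives $\phi k^4m^2\lessapprox\nu(\bA')\leq n$. Since $\phi\lesssim1$, it follows that $km^{1/2}\lessapprox s^{1/4}$. Now apply Lemma \ref{bilinear} with $p=3/2$.
\end{proof}

\subsection{Proof of Proposition \ref{planyProp}}
We may assume that $k$ exceeds a large constant, since otherwise $mk^2\lesssim1\lesssim\theta$. Let $Q_0$, $R$ and $\bA'$ be given by Lemma \ref{hair}, and write $n'=\nu(\bA')$. We will use the hypothesis only at $Q_0$.

\medskip\noindent\emph{The tubes of $\bA'$ pass near a plane.}
The slopes of $\bB_{Q_0}$ lie within $\theta$ of a line $b_0+\RR e$, where we may take $|b_0|\leq2$. Let $\pi$ be the orthogonal projection onto $e^\perp$, and put
$$
\ell_0(t)=x_{Q_0}+(t-t_{Q_0})b_0,\qquad u_T=\pi(\ell_T-\ell_0),\qquad\beta_T=\pi(b_T-b_0).
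$$
Thus $u_T$ is an affine function with slope $\beta_T$, and $|\beta_T|\leq3$. If $U\in\bB_{Q_0}$, then $|u_U(t)|\lesssim\delta+\theta|t-t_{Q_0}|$. By (ii), each $T\in\bA'$ therefore has a height $t_T\in[-3,3]$ with
\begin{equation}\label{nearPlane}
|u_T(t_T)|\lesssim\rho:=\delta(1+\theta R).
\end{equation}
Set $s=\rho/(k\delta)$. Since $k\lesssim\delta^{-1}$ and $\theta R\gtrapprox\theta k\geq1$, we have
\begin{equation}\label{sizeS}
\delta\leq\rho\lesssim s\lessapprox\theta R/k.
\end{equation}

\medskip\noindent\emph{Sorting into slabs.}
Divide the plane $e^\perp$ into the disk $\{|\beta|\leq s\}$ and the annuli $\{2^{j-1}s<|\beta|\leq2^js\}$ for $j\geq1$, and cut the $j$th annulus into $2^j$ equal sectors. Call the disk and the sectors \emph{pieces}. Each piece lies within $O(s)$ of a line through the origin. The $O(s)$--neighborhood of any line through the origin meets $O(1)$ pieces in each annulus, and hence $O(|\log\delta|)$ of the pieces that intersect $\{|\beta|\leq3\}$.

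For each piece $\omega$, let $\bA'_\omega=\{T\in\bA'\colon\beta_T\in\omega\}$, and choose a unit vector $e_\omega\in e^\perp$ with $|e_\omega\cdot\beta|\lesssim s$ on $\omega$. For $T\in\bA'_\omega$, the function $e_\omega\cdot(\ell_T-\ell_0)=e_\omega\cdot u_T$ has slope $O(s)$, and it is $O(s)$ at $t_T$ by \eqref{nearPlane} and \eqref{sizeS}. Corollary \ref{slab} applies to each $\bA'_\omega$, and gives
\begin{equation}\label{inSlabs}
\sum_\omega\sum_Qf_{\bA'_\omega}(Q)^{3/2}\lessapprox s^{1/4}n'.
\end{equation}

\medskip\noindent\emph{The slabs are nearly disjoint.}
For $T\in\bA'$, let $Y(T)$ be the set of cubes $Q\in X$ that meet $T$ and satisfy $|t_Q-t_T|\geq ck\delta$. If the constant $c$ is small enough, then (i) and (G1) give $|Y(T)|\geq k/8$. For $Q\in Y(T)$ we have
$$
\pi\big(x_Q-\ell_0(t_Q)\big)=u_T(t_Q)+O(\delta)=(t_Q-t_T)\beta_T+O(\rho).
$$
The left side depends only on $Q$. Dividing by $t_Q-t_T$, we see that $\beta_T$ lies within $O(s)$ of a line through the origin that depends only on $Q$. So only $O(|\log\delta|)$ of the sets $\bA'_\omega$ contribute to
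$$
h(Q)=\nu\{T\in\bA'\colon Q\in Y(T)\},
$$
and \eqref{inSlabs} gives $\sum_Qh(Q)^{3/2}\lessapprox s^{1/4}n'$. By H\"older's inequality,
$$
(kn')^3\lesssim\Big(\sum_{Q\in X}h(Q)\Big)^3\leq|X|\Big(\sum_Qh(Q)^{3/2}\Big)^2\lessapprox|X|\,s^{1/2}(n')^2.
$$

Since $|X|=kn/m$, this says that $mk^2n'\lessapprox ns^{1/2}$. We have $n'\gtrapprox\phi(mk^2)^2(R/k)^2$ by \eqref{hairBd}, and $n\lesssim\phi$ by \eqref{trivial}. Using \eqref{sizeS} and $R\gtrapprox k$, we conclude that
$$
(mk^2)^3\lessapprox(k/R)^2s^{1/2}\lessapprox(k/R)^{3/2}\theta^{1/2}\lessapprox\theta^{1/2}.
$$
This proves Proposition \ref{planyProp}.\qed

\section{Proof of Theorem \ref{main}}
We will show that every configuration satisfies
\begin{equation}\label{goal}
mk^2\lessapprox\delta^{-9\eps}k^{-1/28}.
\end{equation}
Since $m\lesssim1$, we may assume that $k$ exceeds a large constant. Let
$$
\theta=k^{-3/14}.
$$
Call $Q\in X$ \emph{plany} if $\bB_Q$ has a subset of mass at least $m/2$ whose slopes lie within $\theta$ of a line.

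Suppose first that at least half of the cubes in $X$ are plany. Keep only these cubes, replace each $\bB_Q$ by the subset above, and replace $m$ by $m/2$. This gives a configuration with parameter $k'\geq k/4\geq1/\theta$. Proposition \ref{planyProp} yields $mk^2\lessapprox\theta^{1/6}=k^{-1/28}$.

Suppose instead that at least half of the cubes are not plany. Let $Q$ be such a cube, and delete any set of tubes of mass at most $m/4$. What remains of each of $\bA_Q$ and $\bB_Q$ has mass at least $3m/4$. Choose remaining tubes $T_1\in\bA_Q$ and $T_2\in\bB_Q$, and let $L$ be the line through their slopes. The remaining tubes $T_3\in\bB_Q$ with $\dist(b_{T_3},L)>\theta$ have mass at least $m/4$. For these triples, \eqref{angle} gives
$$
|v_1\wedge v_2\wedge v_3|\gtrsim|(b_{T_2}-b_{T_1})\wedge(b_{T_3}-b_{T_1})|=|b_{T_2}-b_{T_1}|\dist(b_{T_3},L)\gtrsim\phi\theta.
$$
Thus $Q$ is $(m/4,c\phi\theta)$--rich for $\bA\cup\bB$, for some constant $c>0$. By Proposition \ref{triProp},
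$$
|X|(\phi\theta)^{4/9}m^{13/9}\lessapprox\delta^{-4\eps}n^{4/3}.
$$
Divide by $n$ and use $n^{1/3}\lesssim\phi\lesssim\phi^{4/9}$ to get $k(\theta m)^{4/9}\lessapprox\delta^{-4\eps}$. Hence
$$
mk^2\lessapprox\delta^{-9\eps}k^{-1/4}\theta^{-1}=\delta^{-9\eps}k^{-1/28},
$$
and \eqref{goal} holds in both cases.

It follows from \eqref{goal} that $km^{28/57}\lessapprox\delta^{-5\eps}$. Lemma \ref{bilinear} now gives
$$
\sum_Qf_{\tubes}(Q)^p\lessapprox\delta^{-5\eps}\nu(\tubes)
$$
for $p=85/57$, which is the exponent dual to $3+1/28$. Since $f_{\tubes}\lesssim1$, the same bound holds for larger $p$, with an extra factor $C^p$. Finally, $\sum_T\chi_T\leq K\delta^{-3}f_{\tubes}(Q)$ on each cube $Q$. For $p=d/(d-1)$ we therefore have
$$
\Big\Vert\sum_{T\in\tubes}\chi_T\Big\Vert_p\leq K\delta^{4/p-3}\Big(\sum_Qf_{\tubes}(Q)^p\Big)^{1/p}\lessapprox K^{1/d}\delta^{1-4/d-5\eps}(\delta^3|\tubes|)^{1-1/d}.
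$$
Absorbing the logarithms and renaming $\eps$ gives \eqref{mainBd}.\qed

\section{Conditions used in the proof}
The polynomial Wolff axioms enter only through Lemma \ref{axioms}, so the proof applies to any family for which the two conclusions of that lemma hold with some normalizing constant $K$. Part (a) is a form of the linear Wolff axioms, and it is all that Section \ref{plany} requires. Part (b) is used once, in \eqref{long}. It is essentially the hypersurface condition isolated in \cite[Section 6]{GZ}. Because nothing is rescaled, neither condition has to be checked for any family other than $\tubes$.

\begin{thebibliography}{99}
\bibitem{BCT} J.~Bennett, A.~Carbery, and T.~Tao. On the multilinear restriction and Kakeya conjectures. \emph{Acta Math.} 196 (2006), 261--302.
\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy. \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem{B+} T.~Borges, T.~Chan, M.~Chen, D.~Liu, Y.~Xi, and Y.~Zhan. Restriction and Kakeya maximal estimates in $\RR^4$. arXiv:2511.22824.
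\bibitem{BG} J.~Bourgain and L.~Guth. Bounds on oscillatory integral operators based on multilinear estimates. \emph{Geom. Funct. Anal.} 21 (2011), 1239--1295.
\bibitem{CV} A.~Carbery and S.~I.~Valdimarsson. The endpoint multilinear Kakeya theorem via the Borsuk--Ulam theorem. \emph{J. Funct. Anal.} 264 (2013), 1643--1663.
\bibitem{Cor} A.~C\'ordoba. The Kakeya maximal function and the spherical summation multipliers. \emph{Amer. J. Math.} 99 (1977), 1--22.
\bibitem{Dav} R.~Davies. Some remarks on the Kakeya problem. \emph{Proc. Cambridge Philos. Soc.} 69 (1971), 417--421.
\bibitem{G10} L.~Guth. The endpoint case of the Bennett--Carbery--Tao multilinear Kakeya conjecture. \emph{Acta Math.} 205 (2010), 263--286.
\bibitem{G16} L.~Guth. A restriction estimate using polynomial partitioning. \emph{J. Amer. Math. Soc.} 29 (2016), 371--413.
\bibitem{GK} L.~Guth and N.~H.~Katz. On the Erd\H{o}s distinct distances problem in the plane. \emph{Ann. of Math.} 181 (2015), 155--190.
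\bibitem{GZ} L.~Guth and J.~Zahl. Polynomial Wolff axioms and Kakeya-type estimates in $\RR^4$. \emph{Proc. London Math. Soc.} 117 (2018), 192--220. We cite the corrected version, arXiv:1701.07045 (April 2019).
\bibitem{HR} J.~Hickman and K.~M.~Rogers. New Kakeya estimates using the polynomial Wolff axioms. arXiv:1901.01802.
\bibitem{KR} N.~H.~Katz and K.~M.~Rogers. On the polynomial Wolff axioms. \emph{Geom. Funct. Anal.} 28 (2018), 1706--1716.
\bibitem{KZ} N.~H.~Katz and J.~Zahl. A Kakeya maximal function estimate in four dimensions using planebrushes. \emph{Rev. Mat. Iberoam.} 37 (2021), 317--359.
\bibitem{LRZ} I.~\L{}aba, M.~Rai Choudhuri, and J.~Zahl. A bound for plany Kakeya sets in $\mathbb{F}_q^4$ using the planebrush method. arXiv:2507.09605.
\bibitem{Mor} T.~Moreira. Refinements on the Restriction and Kakeya problems range in $\RR^4$. arXiv:2610.06181.
\bibitem{OAI} OpenAI. Every four-dimensional Kakeya set has full Hausdorff dimension. Preprint, github.com/openai/math, September 2026.
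\bibitem{RC} M.~Rai Choudhuri. New bound on the Hausdorff dimension of Kakeya sets in $\RR^4$. arXiv:2610.12480.
\bibitem{Tao} T.~Tao. A new bound for finite field Besicovitch sets in four dimensions. \emph{Pacific J. Math.} 222 (2005), 337--363.
\bibitem{TVV} T.~Tao, A.~Vargas, and L.~Vega. A bilinear approach to the restriction and Kakeya conjectures. \emph{J. Amer. Math. Soc.} 11 (1998), 967--1000.
\bibitem{WZ} H.~Wang and J.~Zahl. Volume estimates for unions of convex sets, and the Kakeya set conjecture in three dimensions. arXiv:2502.17655.
\bibitem{W} T.~Wolff. An improved bound for Kakeya type maximal functions. \emph{Rev. Mat. Iberoam.} 11 (1995), 651--674.
\bibitem{Won} R.~Wongkew. Volumes of tubular neighbourhoods of real algebraic varieties. \emph{Pacific J. Math.} 159 (1993), 177--184.
\end{thebibliography}

\end{document}
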